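\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\err}{\mathcal E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\av}[1]{\langle #1\rangle_k}

\begin{document}
\title{How Fast Is Averaged Random Reshuffling?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the convergence rate of the random reshuffling (RR) method with iterate averaging, for a strongly convex mean of $m$ smooth convex functions with Lipschitz Hessians. G\"urb\"uzbalaban, Ozdaglar and Parrilo obtained suboptimality $O(K^{-2})$ after $K$ cycles by averaging and subtracting a Hessian-based estimate of the bias. The best later bound is $O(m^{-2}K^{-2}+m^{-1}K^{-3})$, which matches a lower bound for the last iterate with a constant stepsize. We show that both terms can be beaten by changing only the stepsizes and the averaging weights. For $K\ge\sqrt m$, a fixed combination of two averages from one run has expected suboptimality $O(m^{-3/2}K^{-3})$ and uses no Hessians. The rate becomes $m^{-4/3}K^{-10/3}$ for $m^{1/5}\le K\le\sqrt m$, and $m^{-3/2}K^{-5/2}$ for $\log m\lesssim K\le m^{1/5}$. All three rates are optimal up to a factor $m^{\varepsilon}$, among all cycle-wise stepsize schedules and all weights with bounded absolute sum. For nonnegative weights, we show that the optimal rate is $\Theta(m^{-2}K^{-2}+m^{-3/2}K^{-5/2})$.
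\end{abstract}

\section{Introduction: Random reshuffling and averaging}

We study the finite-sum problem
\begin{equation}\label{problem}
\min_{x\in\R^n}\ f(x):=\frac1m\sum_{i=1}^m f_i(x),\qquad m\ge2,
\end{equation}
in which $f_i$ is typically the loss of a model on one data point. When $m$ is large, it is natural to use one component gradient per step. The incremental gradient method visits the components in a fixed order, and stochastic gradient descent (SGD) draws them independently.

The \emph{random reshuffling} (RR) method lies between the two. In cycle $k$ it draws a uniform permutation $\sigma_k$ of $\{1,\dots,m\}$, independently of the past, and computes
\begin{equation}\label{rr}
x_i^k=x_{i-1}^k-\alpha_k\nabla f_{\sigma_k(i)}(x_{i-1}^k),\quad i=1,\dots,m,\qquad x_0^{k+1}=x_m^k .
\end{equation}
We call the $x_i^k$ \emph{inner iterates} and the points $x^k:=x_0^k$ \emph{outer iterates}. A user of RR chooses the stepsizes $\alpha_k$ and the combination of iterates to return. This paper asks what accuracy the best such choice gives after $K$ cycles.

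\section{Motivation and summary of contributions}

G\"urb\"uzbalaban, Ozdaglar and Parrilo \cite{GOP} gave the first rates explaining why RR outperforms SGD. They consider strongly convex $f$ and convex components with Lipschitz Hessians. For $\alpha_k\asymp k^{-s}$ with $\frac12<s<1$, their main theorem shows that suffix averages of the outer iterates have suboptimality $O(K^{-2s})$. After an estimate of the bias is subtracted, this improves to $O(K^{-2})$ with high probability. The estimate requires the component Hessians and a matrix inversion.

Later work made the dependence on $m$ explicit. HaoChen and Sra \cite{HS} proved the bound $\tilde O(m^{-2}K^{-2}+K^{-3})$. Safran and Shamir \cite{SS} showed that, with a constant stepsize, the last iterate cannot do better than
\begin{equation}\label{old}
\frac1{m^2K^2}+\frac1{mK^3},
\end{equation}
even on quadratics. Matching upper bounds were obtained for quadratic $f$ in \cite{RGP,AYS}, and recently by Li \cite{Li} whenever $f$ has a Lipschitz Hessian. Without regularity of the Hessian, the rate for constant stepsizes is $\tilde\Theta(m^{-1}K^{-2})$ \cite{NJN,RGP,MKR}, and the lower bound extends to nonnegative averages of outer iterates \cite{CLY}. Emmanouilidis, Vlatakis-Gkaragkounis and Vidal \cite{EVV} combined a perturbed constant-stepsize RR with Richardson extrapolation. This reduces the stationary bias, but their bound on the mean squared error keeps its order. To our knowledge, \eqref{old} is the best rate known for the iteration \eqref{rr} in this setting.

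We show that averaging improves both terms of \eqref{old}, and we find by how much. Define
\begin{equation}\label{rates}
R_+=\frac1{m^2K^2}+\frac1{m^{3/2}K^{5/2}},\qquad
R_\pm=\begin{cases}
m^{-3/2}K^{-5/2}&\text{if } K\le m^{1/5},\\
m^{-4/3}K^{-10/3}&\text{if } m^{1/5}\le K\le m^{1/2},\\
m^{-3/2}K^{-3}&\text{if } K\ge m^{1/2}.
\end{cases}
\end{equation}
Our main result (Theorem~\ref{thm-main}) is that, for $K\gtrsim\log m$, nonnegative weights achieve expected suboptimality $O(R_+)$ and signed weights achieve $O(R_\pm)$. There are no logarithmic factors and no dependence on the dimension. The rate $R_\pm$ is always smaller than \eqref{old} by a factor of at least $m^{2/5}$, and this factor grows linearly in $K$ for fixed $m$. We also improve the high probability bound of \cite{GOP} from $K^{-2}$ to $K^{-3}$, without evaluating a Hessian.

We then prove lower bounds for arbitrary stepsizes $\alpha_k\le1/L$ and arbitrary weights of bounded absolute sum on all inner iterates (Theorem~\ref{thm-lower}). They match $R_+$ up to a constant and $R_\pm$ up to a factor $m^\varepsilon$. In particular, negative weights are necessary to go beyond $K^{-2}$. These bounds concern \eqref{rr} itself. They do not cover variance reduction, which converges linearly \cite{YYS}, or designed orderings \cite{RLP,GraB}.

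Several of our tools come from earlier work. Summing the iteration to express an average is the device of Polyak and Juditsky \cite{PJ}, and splitting the cycle error into an i.i.d.\ term and a remainder is the idea of \cite{GOP}. Stepsize-weighted averages of inner iterates appear in \cite{Liu}. Subtracting partial sums of gradients from the iterates follows \cite{MKR}; see also \cite{Li,LGH}. The coupling by transpositions is from \cite{NJN}, and Lemma~\ref{lem-dec} is a permutation analogue of the second moment bound for stable algorithms in \cite{FV}. Our schedule combines stepsize halving \cite{HK} with warm restarts \cite{LH}. Extrapolation in the stepsize is used in \cite{DDB,EVV}.

\smallskip\noindent\textbf{Outline:} Section~\ref{sec-prelim} gives the setting and an example. Section~\ref{sec-small} analyzes stepsizes $O(1/m)$ and removes the bias. Section~\ref{sec-few} treats few cycles and proves the main theorem. Section~\ref{sec-lower} contains the lower bounds. Technical lemmas are in the Appendix.

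\smallskip\noindent\textbf{Notation:} We write $|\cdot|$ for the Euclidean or operator norm, and $\|X\|_p=(\E|X|^p)^{1/p}$. The relation $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. In the upper bounds, $C$ depends only on the constants $c,L,U,G,D$ below, and never on $m$, $n$ or $K$. A term $O_2(a)$ is a random vector $X$ with $\|X\|_2\lesssim a$.

\section{Preliminaries}\label{sec-prelim}

We work in the smooth setting of \cite{GOP}, with bounded Hessians in place of their assumption that the iterates stay bounded.

\begin{assumption}\label{ass}
The function $f$ is $c$-strongly convex with minimizer $x^*$. Each $f_i$ is convex and twice differentiable, $|\nabla^2f_i|\le L$, and $\nabla^2f_i$ is $U$-Lipschitz. Moreover $|\nabla f_i(x^*)|\le G$, and the initial point is within distance $D$ of $x^*$.
\end{assumption}

This assumption holds throughout. Since $\frac c2|x-x^*|^2\le f(x)-f(x^*)\le\frac L2|x-x^*|^2$, it suffices to study distances. For the upper bounds we translate so that $x^*=0$, and put
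\[
g_i=\nabla f_i(0),\quad H_i=\nabla^2f_i(0),\quad H=\nabla^2f(0),\quad
\gamma_k=m\alpha_k,\quad \bar x^k=\frac1m\sum_{i=0}^{m-1}x_i^k .
\]
We define the \emph{cycle error} $E_k$ by
\begin{equation}\label{cycle}
\frac{x^k-x^{k+1}}{\gamma_k}=H\bar x^k+E_k .
\end{equation}
The analysis in \cite{GOP} evaluates the gradient at $x^k$. Using $\bar x^k$ reduces the typical error from $\sqrt m\,\alpha_k$ to $\alpha_k$. Its leading term is $\alpha_k\xi(\sigma_k)$, where
\[
S_i(\sigma)=\sum_{j\le i}g_{\sigma(j)},\qquad
\xi(\sigma)=-\frac1m\sum_{i=1}^m(H_{\sigma(i)}-H)S_{i-1}(\sigma).
\]
We also write $v=\E\xi$ and $\bar S=\frac1m\sum_{i=0}^{m-1}S_i$. Note that $\E\bar S=0$.

\subsection{Averaging schemes}

List all iterates as $x_{km+i}=x_i^k$, and let $T=mK$. A \emph{scheme} with $K$ cycles consists of deterministic stepsizes $\alpha_0,\dots,\alpha_{K-1}\in(0,1/L]$ and deterministic real weights $w_0,\dots,w_T$ with sum $1$. Its output is $\hat x=\sum_tw_tx_t$, and its \emph{total weight} is $\sum_t|w_t|$. A scheme may depend on $m$, $K$ and the constants of Assumption~\ref{ass}, but not otherwise on the problem.

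Our schemes are built from \emph{window averages}. For the cycles $k_1\le k<k_2$, let $\Gamma=\sum\gamma_k$ and $z=\Gamma^{-1}\sum\gamma_k\bar x^k$. Multiplying \eqref{cycle} by $\gamma_k$ and summing gives
\begin{equation}\label{window}
Hz=\frac{x^{k_1}-x^{k_2}}{\Gamma}-\frac1\Gamma\sum_{k=k_1}^{k_2-1}\gamma_kE_k .
\end{equation}

\subsection{A motivating example}

\begin{example}\upshape
Let $f_i(x)=\frac12x^2+g_ix$, where half of the $g_i$ equal $1$ and half equal $-1$. Here $E_k=0$, so $z=(x^{k_1}-x^{k_2})/\Gamma$. Theorem~\ref{thm-outer} will show that about $K$ cycles with decreasing stepsizes bring the outer iterate within $O((mK^3)^{-1/2})$ of the solution. This corresponds to the second term of \eqref{old}. Suppose now that a window starts and ends at such points, but takes much larger steps in between. Then $\Gamma$ is large, and the bound for $z$ is $\Gamma$ times smaller than the bound for either endpoint. On general problems, the errors $E_k$ limit how large these steps can be.
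\end{example}

\section{Small stepsizes}\label{sec-small}

Let $\gamma_\circ=c/(4L^2)$ and $\ell=\lceil6/(c\gamma_\circ)\rceil$. A \emph{stage of level $j\ge0$} consists of $2^j\ell$ cycles with $\gamma_k=2^{-j}\gamma_\circ$. Thus the $\gamma_k$ sum to $\ell\gamma_\circ\ge6/c$ over every stage. The \emph{burn-in} consists of $\lceil\log_2m\rceil$ stages of level $0$. A list of stages is \emph{admissible} if it starts at level $0$ and the level never rises by more than one from a stage to the next. The level may fall by any amount.

\subsection{Convergence rate of the outer iterates}

We first split the outer iterates into a deterministic bias and a fluctuation. The bias is defined by
\begin{equation}\label{bias}
b_0=0,\qquad b_{k+1}=e^{-\gamma_kH}b_k-\alpha_k(I-e^{-\gamma_kH})H^{-1}v .
\end{equation}

\begin{theorem}\label{thm-outer}
Start RR at a point $x$ with $\|x\|_4\lesssim1$ that is independent of the subsequent permutations. Run the burn-in and then an admissible list of stages, numbering the cycles from the end of the burn-in. Then:
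\begin{enumerate}
\item[$(i)$] $\|x^k\|_4+\|x^{k+1}\|_4\lesssim\gamma_k/\sqrt m$ and $E_k=\alpha_k\xi(\sigma_k)+O_2(\gamma_k^2/m)$, where $\|\xi\|_2\lesssim1$.
\item[$(ii)$] $|b_{k+1}|\lesssim\gamma_k/m$ and $\|x^{k+1}-b_{k+1}\|_2\lesssim\gamma_k^{3/2}/\sqrt m$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$ By Lemma~\ref{lem-cycle}, every cycle satisfies
\begin{equation}\label{rec4}
\|x^{k+1}\|_4\le(1-c\gamma_k/2)\|x^k\|_4+C\gamma_k^2/\sqrt m .
\end{equation}
The contraction over one stage is at most $e^{-3}$, so the burn-in ends with $\|x^0\|_4\lesssim1/\sqrt m$. Lemma~\ref{lem-stage} with $p=1$ gives the first claim, and Lemma~\ref{lem-cycle} gives the rest.

$(ii)$ We have $|b_{k+1}|\le(1-c\gamma_k/2)|b_k|+|v|\gamma_k^2/m$. Hence $|b_k|+|b_{k+1}|\lesssim\gamma_k/m$ by Lemma~\ref{lem-stage}, and
\[
b_{k+1}=(I-\gamma_kH)b_k-\gamma_k\alpha_kv+O(\gamma_k^3/m).
\]
By \eqref{cycle}, part $(i)$ and Lemma~\ref{lem-cycle}$(ii)$,
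\[
x^{k+1}=(I-\gamma_kH)x^k-\gamma_k\alpha_kv+Z_k+O_2(\gamma_k^3/\sqrt m),\qquad
Z_k=\gamma_k\alpha_k\big(H\bar S(\sigma_k)-\xi(\sigma_k)+v\big).
\]
The $Z_k$ are independent and centered, with $\|Z_k\|_2\lesssim\gamma_k^2/\sqrt m$. Define $\nu_0=0$, $\nu_{k+1}=(I-\gamma_kH)\nu_k+Z_k$ and $e_k=x^k-b_k-\nu_k$. Then $\|e_0\|_2\lesssim1/\sqrt m$ and
\begin{equation}\label{nu}
\|\nu_{k+1}\|_2^2\le(1-c\gamma_k)\|\nu_k\|_2^2+\frac{C\gamma_k^4}m,\qquad
\|e_{k+1}\|_2\le(1-c\gamma_k)\|e_k\|_2+\frac{C\gamma_k^3}{\sqrt m}.
\end{equation}
Lemma~\ref{lem-stage}, with $p=3$ and $p=2$, gives $\|\nu_{k+1}\|_2^2\lesssim\gamma_k^3/m$ and $\|e_{k+1}\|_2\lesssim\gamma_k^2/\sqrt m$.
\end{proof}

\subsection{Convergence rate with averaging and bias removal}

The following schedule proceeds in rounds. Each round holds the stepsize on a plateau and then lowers it by a factor $B$. The next round repeats this pattern with half the stepsizes and twice as many cycles. The bias therefore nearly halves from one round to the next, and it can be cancelled without being estimated.

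\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textbf{Algorithm 1} (RR with restarts).\\
\textbf{Input:} a power of two $B\ge1$ and an integer $J\ge2$.
\begin{enumerate}
\item Run the burn-in.
\item For each round $j=0,\dots,J$, run $B$ stages of level $j$, followed by one stage of each level $j+1,\dots,j+\log_2B$. Let $z_j$ be the window average over the round.
\end{enumerate}
\textbf{Output:} $z_J$ (nonnegative weights) or $2z_J-z_{J-1}$ (total weight $3$).}}
\end{center}

Put $N=2^JB$. The algorithm uses at most $\ell(\lceil\log_2m\rceil+6N)$ cycles and stores two running averages.

\begin{theorem}\label{thm-rounds}
The outputs of Algorithm 1 satisfy the following bounds.
\begin{enumerate}
\item[$(i)$] $\displaystyle\E|z_J-x^*|^2\lesssim\frac1{B^2mN^3}+\frac{B^2}{m^2N^2}$.
\item[$(ii)$] $\displaystyle\E|2z_J-z_{J-1}-x^*|^2\lesssim\frac1{B^2mN^3}+\frac{B^2}{m^2N^3}+\frac{B^4}{m^2N^4}$.
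\item[$(iii)$] If $B=1$ and $0<\delta<1$, then $|2z_J-z_{J-1}-x^*|^2\lesssim\log(2/\delta)/N^3$ with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The list of stages is admissible. Every round has the same value $\Gamma=(B+\log_2B)\ell\gamma_\circ\asymp B$, and $c\Gamma\ge6B$. In the last two rounds $\gamma_k\lesssim B/N$. Let $X_j$ and $\bar b_j$ be the values of $x^k$ and $b_k$ at the start of round $j$, where $j=J+1$ denotes the end of the run. Round $j-1$ ends with $\gamma_k=\gamma_\circ2^{1-j}/B$. Theorem~\ref{thm-outer}$(ii)$ therefore gives
\begin{equation}\label{ends}
|\bar b_j|\lesssim\frac1{mN},\qquad\|X_j-\bar b_j\|_2\lesssim\frac1{\sqrt{mN^3}},\qquad j=J-1,J,J+1 .
\end{equation}

$(i)$ In round $J$ we have $\|E_k\|_2\lesssim\alpha_k\lesssim B/(mN)$. Insert this and \eqref{ends} into \eqref{window}, and use $|H^{-1}|\le1/c$.

$(ii)$ For $j\in\{J-1,J\}$, equations \eqref{window} and \eqref{ends} and Theorem~\ref{thm-outer}$(i)$ give
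\begin{equation}\label{zj}
Hz_j=\frac{\bar b_j-\bar b_{j+1}}\Gamma-\frac v\Gamma\sum_k\gamma_k\alpha_k-\frac1\Gamma\sum_k\gamma_k\alpha_k\big(\xi(\sigma_k)-v\big)
+O_2\Big(\frac1{B\sqrt{mN^3}}+\frac{B^2}{mN^2}\Big),
\end{equation}
where the sums run over round $j$. By independence, the third term has second moment
\[
\lesssim\frac1{\Gamma^2m^2}\sum_k\gamma_k^4\le\frac{\max_k\gamma_k^3}{\Gamma m^2}\lesssim\frac{B^2}{m^2N^3}.
\]
The second term is $2^{-j}$ times a vector that does not depend on $j$, so it cancels in $2z_J-z_{J-1}$.

It remains to treat the first term. By \eqref{bias}, a stage with stepsize $\alpha$ maps $b$ to $e^{-\ell\gamma_\circ H}b-\alpha(I-e^{-\ell\gamma_\circ H})H^{-1}v$. Hence $\bar b_{j+1}=e^{-\Gamma H}\bar b_j+2^{-j}u$ for all $j\ge0$, with $u$ independent of $j$. It follows that $\Delta_j:=2\bar b_{j+1}-\bar b_j$ satisfies $\Delta_j=e^{-\Gamma H}\Delta_{j-1}$. Also $|\Delta_0|\lesssim1/m$. The first term contributes $(\Delta_{J-1}-\Delta_J)/\Gamma$ to $H(2z_J-z_{J-1})$. Since $e^{-c\Gamma(J-1)}\le e^{-3BJ}\le N^{-3}$, this contribution is $O(1/(BmN^3))$, which is absorbed by the last term of \eqref{zj}.

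$(iii)$ Repeat the proof of Theorem~\ref{thm-outer} with the pathwise estimates of Lemma~\ref{lem-cycle}$(iv)$. On every sample path this gives
\[
|x^k|\lesssim\gamma_k,\qquad |E_k-\alpha_k\xi(\sigma_k)|+|e_{k+1}|\lesssim\gamma_k^2,\qquad |Z_k|+\gamma_k\alpha_k|\xi(\sigma_k)-v|\lesssim\gamma_k^2 .
\]
The vector $\nu_k$ is a sum of independent centered terms. The sum $V_k$ of their squared supremum norms satisfies $V_{k+1}\le(1-c\gamma_k)V_k+C\gamma_k^4$, so $V_{k+1}\lesssim\gamma_k^3$. The cancellations in $(ii)$ now show that $2z_J-z_{J-1}=\sum_kY_k(\sigma_k)+O(N^{-2})$ on every path, where the $Y_k$ are centered and $\sum_k\|Y_k\|_\infty^2\lesssim N^{-3}$. Inequality \eqref{pinelis} completes the proof.
\end{proof}

\section{Extension to few cycles}\label{sec-few}

When $K$ is below $m^{1/5}$, the best plateau lies above $\gamma_\circ$. Lemma~\ref{lem-large} shows that the cycle error is still $O_2(\alpha_k)$ for such stepsizes. This lets us cover every $K\gtrsim\log m$.

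\begin{theorem}\label{thm-main}
There is a constant $C_0$, depending only on $c,L,U,G,D$, with the following property. For every $m\ge2$ and $K\ge C_0\log m$ there are schemes with $K$ cycles, depending only on $m,K,c,L$, that satisfy the following bounds on every problem obeying Assumption~\ref{ass}.
\begin{enumerate}
\item[$(i)$] A scheme with nonnegative weights has $\E f(\hat x)-f(x^*)\lesssim R_+$.
\item[$(ii)$] A scheme of total weight at most $3$ has $\E f(\hat x)-f(x^*)\lesssim R_\pm$.
\item[$(iii)$] A scheme of total weight $3$ has $f(\hat x)-f(x^*)\lesssim\log(2/\delta)/K^3$ with probability at least $1-\delta$, for every $\delta\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $N$ be the largest power of two with $\ell(2\lceil\log_2m\rceil+6N)\le K$. For large $C_0$ we have $N\ge4$ and $N\asymp K$. Unused cycles receive weight zero. Part $(iii)$ follows from Theorem~\ref{thm-rounds}$(iii)$.

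Suppose first that $K\ge m^{1/5}$. We use Algorithm 1, with $B$ the largest power of two not exceeding $\min\{B',N/4\}$, where
\[
B'=\max\{1,(m/K)^{1/4}\}\ \text{ for }(i),\qquad B'=\min\{m^{1/4},(mK)^{1/6}\}\ \text{ for }(ii).
\]
In both cases $B'\le K$, so $B\asymp B'$. Part $(i)$ follows from Theorem~\ref{thm-rounds}$(i)$. In Theorem~\ref{thm-rounds}$(ii)$ the first term dominates, because $B^4\le m$ and $B^6\le mK$. That term is of order $R_\pm$.

Suppose now that $K<m^{1/5}$, so that $R_+\asymp R_\pm=m^{-3/2}K^{-5/2}$. A \emph{descent} is the burn-in followed by one stage of each level $0,\dots,\log_2N$. We run a descent, then $N$ cycles with
\[
m\alpha=\gamma:=\gamma_\circ(m/N^5)^{1/4}\ge\gamma_\circ ,
\]
and then a second descent. The output $z$ is the window average over all cycles after the first descent.

By Theorem~\ref{thm-outer}, the first descent ends at a point $X$ with $\|X\|_4\lesssim m^{-1/2}\lesssim\sqrt\alpha$ and
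\[
\|X\|_2\lesssim(mN)^{-1}+(mN^3)^{-1/2}\lesssim(mN^3)^{-1/2}.
\]
Since $\alpha\le\gamma_\circ m^{-3/4}$ and $m>K^5$, a large $C_0$ makes $\alpha$ small enough for Lemma~\ref{lem-large}. Thus, on the plateau, all iterates have $L^4$ norm $\lesssim\sqrt\alpha$, and $\|E_k\|_2\lesssim\alpha$. During the second descent, \eqref{rec4} preserves the bound $\|x^k\|_4\lesssim\sqrt\alpha$, so $\|E_k\|_2\lesssim\alpha$ by Lemma~\ref{lem-cycle}$(iii)$. Theorem~\ref{thm-outer} shows that the final point also has $L^2$ norm $\lesssim(mN^3)^{-1/2}$. As $\Gamma\ge N\gamma$, identity \eqref{window} gives
\[
\|z\|_2\lesssim\frac1{N\gamma\sqrt{mN^3}}+\frac\gamma m\asymp m^{-3/4}K^{-5/4}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec-lower}

The next theorem shows that the trade-off used above cannot be avoided. A scheme that beats $1/(mK^3)$ must rely mainly on cycles with large stepsizes, and those cycles produce errors of their own.

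\begin{theorem}\label{thm-lower}
Let $m$ be a multiple of $4$ and let $K\ge1$. Let $\mathcal P$ be the class of one-dimensional problems, with their initial points, that satisfy Assumption~\ref{ass} with $c=U=G=D=1$ and $L=4$. Consider any scheme with $K$ cycles.
\begin{enumerate}
\item[$(i)$] If the weights are nonnegative, then $\sup_{\mathcal P}\big(\E f(\hat x)-f(x^*)\big)\ge c_0R_+$ for an absolute constant $c_0>0$.
\item[$(ii)$] If the total weight is at most $W$, then $\sup_{\mathcal P}\big(\E f(\hat x)-f(x^*)\big)\ge c_0(W,\varepsilon)\,m^{-\varepsilon}R_\pm$ for every $\varepsilon>0$, where $c_0(W,\varepsilon)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix an integer $d\ge1/(2\varepsilon)$; in part $(i)$ take $d=W=1$. Here and in Appendix~\ref{app-lower}, constants depend only on $W$ and $d$. Let $\err>0$ be any upper bound for $\|\hat x-x^*\|_2$ on $\mathcal P$, and put
\[
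\eta=\err\sqrt{mK^3}.
\]
It suffices to bound $\err^2$ from below. Let $I_k=\{km,\dots,km+m-1\}$, let $a_t=\alpha_k$ for $t\in I_k$, and let $p_t=\sum_{s\ge t}w_s\prod_{t\le r<s}(1-2a_r)$. Call $\gamma_*>0$ a \emph{threshold} if
\begin{equation}\label{threshold}
\sum_{k:\,\gamma_k<\gamma_*}\ \sum_{t\in I_k}a_t|p_{t+1}|\le\frac18 .
\end{equation}
Lemma~\ref{lem-threshold} provides a large threshold when $\eta$ is small, and Lemma~\ref{lem-three} bounds $\err$ from below in terms of any threshold. Let $\eta_0$ and $m_0$ be constants for which both lemmas hold.

$(i)$ If $\eta>\eta_0K$, then $\err^2\gtrsim1/(mK)\gtrsim R_+$. Otherwise take a threshold $\gamma_*\gtrsim1/(K\min\{\eta,1\})$. Lemma~\ref{lem-three}$(iii)$ gives $\err\gtrsim1/(mK)$, which settles the case $m<m_0$. For $m\ge m_0$, parts $(ii)$ and $(iii)$ of that lemma together give $\err\gtrsim\gamma_*/m\gtrsim1/(mK\eta)$. This is the same as $\err^2\gtrsim m^{-3/2}K^{-5/2}$.

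$(ii)$ In the three ranges of \eqref{rates}, let $B$ be $(m/K)^{1/4}$, $(mK)^{1/6}$ and $m^{1/4}$, respectively. Then $R_\pm=1/(B^2mK^3)$ and $1\le B\le m^{1/4}$. If $\eta>\eta_0$, we are done. Otherwise take a threshold $\gamma_*\gtrsim1/(K\eta^{d/(d+1)})$.

If $\gamma_*\le B/K$, then $\eta\gtrsim B^{-1-1/d}$, so $\err^2\gtrsim m^{-1/(2d)}R_\pm$. Suppose that $\gamma_*>B/K$. We have $B/K\ge1$ in the first range and $B/K\le1$ in the other two. Using Lemma~\ref{lem-three}$(ii)$ in the first two ranges and Lemma~\ref{lem-three}$(i)$ in the third, we obtain
\[
\err\gtrsim\frac B{mK},\qquad\err\gtrsim\frac{B^2}{mK^2},\qquad\err\gtrsim\frac B{mK^{3/2}},
\]
respectively. Each right-hand side equals $\sqrt{R_\pm}$ in its range. The first two bounds require $m\ge m_0$. If $m<m_0$, then $K$ is bounded in those ranges, and Lemma~\ref{lem-three}$(i)$ gives $\err\gtrsim1$.
\end{proof}

\section{Conclusion}

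The rate \eqref{old} is not a barrier for RR once the inner iterates are averaged under a restarted schedule. Nonnegative weights attain $R_+$, and this is optimal. Signed weights remove the term $1/(mK)^2$ and attain $m^{-3/2}K^{-3}$ for $K\ge\sqrt m$, with optimal exponents in this range and in the two below it.

Some questions remain open. We do not know whether the factor $m^{-\varepsilon}$ in Theorem~\ref{thm-lower} can be removed, and our upper bounds do not cover $K\ll\log m$. Our schedule uses $c$ and $L$, whereas the slower schedule of \cite{GOP} does not, and we have not optimized the dependence on $L/c$. Finally, the lower bounds do not address adaptive rules or stepsizes that vary within a cycle.

\appendix

\section{Technical lemmas for the proofs of Theorems \ref{thm-outer}--\ref{thm-main}}

We use the following inequality of Pinelis \cite[Theorem 3.5]{Pin}. If $Y_k$ are martingale differences in a Hilbert space and $\sum_k\|Y_k\|_\infty^2\le V$, then
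\begin{equation}\label{pinelis}
\P\Big(\Big|\sum_kY_k\Big|\ge t\Big)\le2e^{-t^2/(2V)}\qquad(t>0).
\end{equation}
For a function $Y$ of $\sigma$ and a transposition $\tau$, write $Y^\tau(\sigma)=Y(\sigma\circ\tau)$. The first lemma gives cancellation in sums whose terms depend only weakly on any one position.

\begin{lemma}\label{lem-dec}
Let $A_i=H_i-H$. Let $Y_1,\dots,Y_m$ be vector functions of a uniform permutation $\sigma$ and of randomness independent of $\sigma$. Suppose that $\|Y_i\|_2\le M$ and $\|Y_i-Y_i^\tau\|_2\le\beta$ for all $i$ and all transpositions $\tau$. Then
\[
\Big\|\frac1m\sum_iA_{\sigma(i)}Y_i\Big\|_2\le L\Big(\beta+\frac{2M}{\sqrt m}\Big).
\]
\end{lemma}

\begin{proof}
We have $A_{\sigma(i)}=\frac1m\sum_{j\ne i}(H_{\sigma(i)}-H_{\sigma(j)})$ and $|H_i-H_j|\le L$. Put
\[
X_{ij}=\tfrac12(H_{\sigma(i)}-H_{\sigma(j)})(Y_i+Y_i^{(ij)}).
\]
The vector in the statement differs from $m^{-2}\sum_{i\ne j}X_{ij}$ by at most $L\beta/2$ in $L^2$. The map $P_{ij}Y=(Y-Y^{(ij)})/2$ is an orthogonal projection of $L^2$ that fixes $X_{ij}$. If $i,j,k,l$ are distinct, then $P_{ij}$ and $P_{kl}$ commute, and $\|P_{kl}X_{ij}\|_2\le L\beta/2$. Hence
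\[
\E\langle X_{ij},X_{kl}\rangle=\E\langle P_{kl}X_{ij},P_{ij}X_{kl}\rangle\le L^2\beta^2/4 .
\]
There are at most $4m^3$ other quadruples, and each contributes at most $L^2M^2$. Therefore $\|m^{-2}\sum X_{ij}\|_2^2\le L^2\beta^2/4+4L^2M^2/m$.
\end{proof}

The second lemma describes one cycle with a small stepsize. We omit the index $k$.

\begin{lemma}\label{lem-cycle}
We have $\max_i\|S_i\|_4\lesssim\sqrt m$ and $\|\xi\|_2\lesssim1$. Consider a cycle with $\gamma\le\gamma_\circ$, started at a point $x$ independent of $\sigma$, and let $\rho=\|x\|_4+\gamma/\sqrt m$. Then:
\begin{enumerate}
\item[$(i)$] $\|x_m\|_4\le(1-c\gamma/2)\|x\|_4+C\gamma^2/\sqrt m$.
\item[$(ii)$] $\bar x=x-\alpha\bar S+O_2(\gamma\rho)$.
\item[$(iii)$] $E=\alpha\xi+O_2(\rho^2)$.
\item[$(iv)$] On every path $|\bar S|+|\xi|\lesssim m$. Parts $(i)$--$(iii)$ hold with all norms replaced by $\|\cdot\|_\infty$ and $\sqrt m$ replaced by $1$, also in the definition of $\rho$.
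\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sum_jg_j=0$, the sequence $S_i/(m-i)$ is a martingale with increments bounded by $2G/(m-i)$. Thus \eqref{pinelis} gives $\|S_i\|_4\lesssim\sqrt m$ for $i\le m/2$. The other indices follow because $S_i$ has the law of $-S_{m-i}$. As $|S_i-S_i^\tau|\le2G$, Lemma~\ref{lem-dec} gives $\|\xi\|_2\lesssim1$.

Write
\begin{equation}\label{shift}
x_i=x-\alpha S_i+y_i,\qquad y_i=-\alpha\sum_{j\le i}\big(\nabla f_{\sigma(j)}(x_{j-1})-g_{\sigma(j)}\big),
\end{equation}
and let $M=\max_i\|x_i\|_4$. Then $\|y_i\|_4\le\gamma LM\le M/4$, so $M\le2\|x\|_4+C\gamma/\sqrt m$. This gives $\|y_i\|_4\lesssim\gamma\rho$, which proves $(ii)$. It also gives $\|x_i-x\|_4\le2\gamma L\|x\|_4+C\gamma/\sqrt m$. Now
\[
x_m=x-\gamma\nabla f(x)-\alpha\sum_i\big(\nabla f_{\sigma(i)}(x_{i-1})-\nabla f_{\sigma(i)}(x)\big).
\]
Since $|x-\gamma\nabla f(x)|\le(1-c\gamma)|x|$ and $2\gamma L^2\le c/2$, part $(i)$ follows.

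For $(iii)$, use $|\nabla f_j(y)-g_j-H_jy|\le\frac U2|y|^2$, the identities $\sum g_j=0$ and $\sum A_j=0$, and \eqref{shift}:
\begin{equation}\label{taylor}
E=\frac1m\sum_iA_{\sigma(i)}x_{i-1}+O_2(M^2)=\alpha\xi+\frac1m\sum_iA_{\sigma(i)}y_{i-1}+O_2(M^2).
\end{equation}
Fix $\tau$ and let $\beta=\max_i\|y_i-y_i^\tau\|_2$. Separating the two transposed positions in \eqref{shift} gives $\beta\le4\alpha LM+\gamma L(2\alpha G+\beta)$. Hence $\beta\lesssim\alpha\rho+\alpha\gamma\lesssim\rho^2$. Also $\|y_i\|_2/\sqrt m\lesssim\rho^2$. By Lemma~\ref{lem-dec}, the term of \eqref{taylor} involving the $y_i$ is $O_2(\rho^2)$.

For $(iv)$, repeat the argument with $|S_i|\le mG$. The term involving the $y_i$ is then bounded directly, by $|y_i|\lesssim\gamma\rho\le\rho^2$.
\end{proof}

The third lemma solves the recursions that arise along the schedule.

\begin{lemma}\label{lem-stage}
Along an admissible list of stages, let $u_k\ge0$ satisfy $u_{k+1}\le(1-c\gamma_k/2)u_k+A\gamma_k^{1+p}$, where $0<p\le3$. Then $\max\{u_k,u_{k+1}\}\le A'\gamma_k^p$ with $A'=\max\{u_0\gamma_\circ^{-p},32A/c\}$.
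\end{lemma}

\begin{proof}
If $u\le A'\gamma^p$ at the start of a stage with parameter $\gamma$, the recursion preserves this bound throughout the stage. At its end, $u\le(e^{-3}A'+2A/c)\gamma^p\le A'\gamma^p/8$. The next stage has parameter at least $\gamma/2$, so the induction continues.
\end{proof}

The last lemma treats the plateau of Section~\ref{sec-few}.

\begin{lemma}\label{lem-large}
Run RR with a constant stepsize $\alpha\ge\gamma_\circ/m$ from a point $x$ that is independent of the permutations and has $\|x\|_4\lesssim\sqrt\alpha$. If $\alpha$ is below a sufficiently small constant, then $\|x_i^k\|_4\lesssim\sqrt\alpha$ and $\|E_k\|_2\lesssim\alpha$ for all $i$ and $k$.
\end{lemma}

\begin{proof}
Let $A\ge1$ be a constant with $\|x\|_4\le A\sqrt\alpha$, to be enlarged below, and require $\alpha\le\min\{A^{-2},1/(4L)\}$. Suppose that all iterates up to $x_{i-1}$ in the current cycle have $L^4$ norm at most $A\sqrt\alpha\le1$. In the induction step, $C$ does not depend on $A$.

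A gradient step on a convex component is nonexpansive. The runs with orders $\sigma$ and $\sigma\circ\tau$ use different components at two positions only, so
\begin{equation}\label{swap}
\|x_{i-1}-x_{i-1}^\tau\|_4\le4(G+L)\alpha .
\end{equation}
Let $\Psi_j(y)=|y|^2\langle y,\nabla f_j(y)\rangle$. Then $|\nabla\Psi_j(y)|\le C(|y|^2+|y|^3)$ and $\frac1m\sum_j\Psi_j(y)\ge c|y|^4$. Since $\sigma\circ(ij)$ is uniform, \eqref{swap} and H\"older's inequality give
\[
\E\Psi_{\sigma(i)}(x_{i-1})=\frac1m\sum_j\E\Psi_{\sigma(j)}\big(x_{i-1}^{(ij)}\big)\ge c\,\E|x_{i-1}|^4-CA^2\alpha^2 .
\]
From $|y-\alpha g|^4\le|y|^4-4\alpha|y|^2\langle y,g\rangle+8\alpha^2|y|^2|g|^2+3\alpha^4|g|^4$ we obtain
\[
\E|x_i|^4\le(1-4c\alpha)\E|x_{i-1}|^4+CA^2\alpha^3 .
\]
This is at most $A^4\alpha^2$ once $A^2\ge C/(4c)$, which closes the induction. The first equality in \eqref{taylor} holds for every stepsize. Lemma~\ref{lem-dec} with $Y_i=x_{i-1}$ now gives $\|E_k\|_2\lesssim\alpha+\sqrt{\alpha/m}\lesssim\alpha$.
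\end{proof}

\section{Technical lemmas for the proof of Theorem \ref{thm-lower}}\label{app-lower}

Consider components of the form $\frac12hx^2+gx$ with $1\le h\le3$. In this appendix, $(h_t,g_t)$ denotes the pair used at time $t$. Recall that $a_t\le1/4$. Put
\[
\Pi_{t,s}(h)=\prod_{t\le r<s}(1-a_rh_r),\qquad p_t(h)=\sum_{s\ge t}w_s\Pi_{t,s}(h).
\]
Unrolling the iteration gives
\begin{equation}\label{adjoint}
\hat x=p_0(h)x_0-\sum_{t<T}a_tp_{t+1}(h)g_t,\qquad p_t(h)=w_t+(1-a_th_t)p_{t+1}(h).
\end{equation}
When $h_t\equiv\lambda$ we write $\Pi^{(\lambda)}$ and $p^{(\lambda)}$, so that $p=p^{(2)}$. Taking $g=0$ and $x_0=1$ shows that $|p_0|\le\err$. The telescoping identity
\begin{equation}\label{tele}
\lambda\sum_{t<s}a_t\Pi^{(\lambda)}_{t+1,s}=1-\Pi^{(\lambda)}_{0,s}
\end{equation}
then yields
\begin{equation}\label{mass}
\sum_ta_tp_{t+1}\ge\frac{1-\err}2,\qquad\sum_ta_t|p_{t+1}|\le W .
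\end{equation}
For a sequence $u$, let $\av u$ and $\osc_k(u)$ be the mean and the standard deviation of $u_{t+1}$ over $t\in I_k$. Take $h\equiv\lambda$, $x_0=0$, and $g=\pm1$ in equal numbers. Then \eqref{adjoint} gives $\E\hat x^2=\frac1{m-1}\sum_k\gamma_k^2\osc_k(p^{(\lambda)})^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{osc}
\sum_k\gamma_k\osc_k(p^{(\lambda)})\le\err\sqrt{mK}=\eta/K\qquad(1\le\lambda\le3).
\end{equation}
The first lemma uses \eqref{osc} for several curvatures $\lambda$ at once.

\begin{lemma}\label{lem-threshold}
$(i)$ For nonnegative weights there is a threshold $\gamma_*\gtrsim1/(K\min\{\eta,1\})$.

$(ii)$ There is a constant $\eta_0>0$ such that, if $\eta\le\eta_0$, there is a threshold $\gamma_*\gtrsim1/(K\eta^{d/(d+1)})$.
\end{lemma}

\begin{proof}
Let $\lambda_j=2+j/(2d)$ for $0\le j\le d$. Let $u^{(j)}$ be $(-1)^j$ times the divided difference of $\lambda\mapsto p^{(\lambda)}$ at $\lambda_0,\dots,\lambda_j$. Thus $u^{(0)}=p$. For $j\ge1$, the product rule for divided differences and \eqref{adjoint} give
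\[
u_T^{(j)}=0,\qquad u_t^{(j)}-u_{t+1}^{(j)}=a_tq_{t+1}^{(j)},\qquad\text{where } q^{(j)}:=u^{(j-1)}-\lambda_ju^{(j)} .
\]
Put $P_j=\max_t|u_t^{(j)}|$ and $V_j=\sum_ta_t|q_{t+1}^{(j)}|$. Then $P_0\le W$, and $P_j\le V_j$ for $j\ge1$.

Fix $j\ge1$ and omit it from $u$ and $q$. On cycle $k$, the sequence $u$ is within $\gamma_k\osc_k(q)$ of an affine function of slope $-\alpha_k\av q$. That function has standard deviation at least $\gamma_k|\av q|/4$. Therefore
\[
\sum_{t\in I_k}a_t|q_{t+1}|\le\gamma_k|\av q|+\gamma_k\osc_k(q)\le4\osc_k(u)+5\gamma_k\osc_k(q).
\]
Let $0<\theta\le1/6$. Both $u$ and $q$ are fixed linear combinations of the $p^{(\lambda_i)}$. By \eqref{osc}, the cycles with $\gamma_k\ge\theta/K$ thus contribute at most $C\eta/\theta$ to $V_j$. The other cycles contribute at most $\theta\max_t|q_t|\le\theta(P_{j-1}+3V_j)$. Hence
\begin{equation}\label{chain}
P_j\le V_j\le C\eta/\theta+2\theta P_{j-1}.
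\end{equation}

$(i)$ Here $d=1$ and $u^{(1)}=2(p^{(2)}-p^{(5/2)})$. Choose $t$ with $p_t=P_0$, and note that $1-2a_r\ge e^{-4a_r}$. If $\sum_{r<t}a_r\le1$, then $\err\ge p_0\ge e^{-4}P_0$. Otherwise choose $s$ with $1\le\sum_{s\le r<t}a_r\le5/4$. Since the weights are nonnegative,
\[
u_s^{(1)}\ge2\big(\Pi^{(2)}_{s,t}-\Pi^{(5/2)}_{s,t}\big)p_t\ge2e^{-5}(1-e^{-1/2})P_0 .
\]
In both cases $P_0\lesssim P_1+\eta$. Taking $\theta$ to be a small constant in \eqref{chain} gives $P_0\lesssim\eta$. Also $P_0\le1$. The left side of \eqref{threshold} is at most $K\gamma_*P_0$, and the claim follows.

$(ii)$ Take $\eta_0\le1$ and $\theta=\eta^{1/(d+1)}/6$. Induction in \eqref{chain} gives $P_j\le V_j\lesssim\eta^{j/(d+1)}$ for $1\le j\le d$. Since $|p|\le3^d\big(|u^{(d)}|+\sum_j|q^{(j)}|\big)$, the left side of \eqref{threshold} is
\[
\lesssim K\gamma_*\eta^{d/(d+1)}+\eta^{1/(d+1)} .
\]
It is at most $1/8$ when $\eta_0$ and $K\gamma_*\eta^{d/(d+1)}$ are small constants.
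\end{proof}

The second lemma exhibits three errors caused by the cycles above a threshold. They come from the variance of $\xi$, from a non-quadratic term, and from the mean of $\xi$.

\begin{lemma}\label{lem-three}
There are constants $\eta_0>0$ and $m_0$ such that the following holds. Let $\eta\le\eta_0K$, let $\gamma_*$ be a threshold, and let $\bar\gamma=\min\{\gamma_*,1\}$. Then:
\begin{enumerate}
\item[$(i)$] $\err\gtrsim\bar\gamma/(m\sqrt K)$.
\item[$(ii)$] $\err\gtrsim\bar\gamma\gamma_*/m$ if $m\ge m_0$.
\item[$(iii)$] $\err\gtrsim\bar\gamma/m$ if the weights are nonnegative.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K=\{k:\gamma_k\ge\gamma_*\}$. Take $\eta_0\le1/32$, so that $\err\le\eta/K\le1/32$. By \eqref{threshold} and \eqref{mass},
\begin{equation}\label{heavy}
\sum_{k\in\mathcal K}\gamma_k\av p\ge1/4 .
\end{equation}
In particular $\mathcal K$ is nonempty, so $\gamma_*\le m/4$. All problems below start at $x_0=0$.

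\smallskip
$(i)$ Let $0<\delta\le1$. Take $m/4$ components of each of the types $(h,g)=(2,1)$, $(2,-1)$, $(2+\delta,0)$ and $(2-\delta,0)$. Put $\chi_t=(h_t-2)/\delta$. For times $s<t$ in the first half of a cycle $k$, let $s'=s+m/2$, $t'=t+m/2$ and
\[
\zeta_{s,t}=g_s\chi_t\,\mathbf 1\{g_{s'}=-g_s,\ \chi_{t'}=-\chi_t\},\qquad
\kappa_{s,t}=\E[\hat x\,\zeta_{s,t}\mid\zeta_{s,t}\ne0].
\]
The variable $\zeta_{s,t}$ changes sign when positions $s,s'$ or positions $t,t'$ are swapped, and it is unchanged by the swap of any other such pair. So the $\zeta_{s,t}$ are orthogonal. Since $\P(\zeta_{s,t}\ne0)\ge1/64$, Bessel's inequality gives $\sum\kappa_{s,t}^2\le64\err^2$, where the sum covers all cycles.

Given $\zeta_{s,t}\ne0$ and the types at all other times, $g_s$ and $\chi_t$ are independent uniform signs. By \eqref{adjoint}, the coefficient of $g_s$ in $\hat x$ is $-\alpha_k(p_{s+1}(h)-p_{s'+1}(h))$. This is a quadratic polynomial in $\delta\chi_t$, so its odd part is determined by its derivative at zero. Using $\partial p_{s+1}(h)/\partial h_t=-\alpha_k\Pi_{s+1,t}(h)p_{t+1}(h)$ and $s<t<s'<t'$, we get
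\begin{equation}\label{kappa}
\kappa_{s,t}=\delta\alpha_k^2\,\E\Big[\Pi_{s+1,t}(\tilde h)\,p_{t+1}(\tilde h)+\big(\Pi_{s'+1,t'}(\tilde h)-\Pi_{s+1,t'}(\tilde h)\big)p_{t'+1}(\tilde h)\ \Big|\ \zeta_{s,t}\ne0\Big],
\end{equation}
where $\tilde h$ is $h$ with $h_t$ and $h_{t'}$ reset to $2$. The coefficients of $p_{t+1}(\tilde h)$ and $p_{t'+1}(\tilde h)$ both lie in $[0,1]$. The first is at least $c_1:=4^{-4}$ if $t-s\le1/\alpha_k$.

For $t\in I_k$ define
\[
\rho_t=|p_{t+1}-\av p|+\sum_{r>t}|w_r|\big(\Pi^{(2-\delta)}_{t+1,r}-\Pi^{(2+\delta)}_{t+1,r}\big).
\]
Then $|p_{t+1}(h)-\av p|\le\rho_t$ for every sequence $h$ with values in $[2-\delta,2+\delta]$. By \eqref{tele} and \eqref{osc}, $\sum_ta_t\rho_t\le\eta_0+\delta W$. For $t-s\le1/\alpha_k$, equation \eqref{kappa} gives
\[
c_1|\av p|\le\rho_t+\rho_{t'}+|\kappa_{s,t}|/(\delta\alpha_k^2).
\]
Let $l_k=\min\{m/4,\lfloor1/\alpha_k\rfloor\}$. Average this inequality over the $ml_k/4$ pairs with $t$ in the second quarter of $I_k$ and $1\le t-s\le l_k$. Let $Q_k^2$ be the sum of $\kappa_{s,t}^2$ over these pairs. For $k\in\mathcal K$ we have $\alpha_k\sqrt{ml_k}\ge\alpha_kl_k\ge\bar\gamma/4$, so
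\[
c_1\gamma_k|\av p|\le4\sum_{t\in I_k}a_t\rho_t+\frac{8mQ_k}{\delta\bar\gamma}.
\]
Sum over $\mathcal K$, and use \eqref{heavy} and $\sum_kQ_k\le8\sqrt K\err$:
\[
\frac{c_1}4\le4(\eta_0+\delta W)+\frac{64\,m\sqrt K\,\err}{\delta\bar\gamma}.
\]
Choosing $\eta_0$ and $\delta$ with $\eta_0+\delta W\le c_1/32$ proves $(i)$.

\smallskip
$(ii)$ Fix a $C^2$ function $\psi:\R\to[0,1]$ that equals $1$ on $[-1,1]$, vanishes outside $[-4,4]$, and has $|\psi'|,|\psi''|\le1$. For a new constant $0<\delta\le1$, let $r=\delta\sqrt{\bar\gamma\gamma_*/m}\le1$ and
\[
f_i'(x)=2x\pm1+r^2\psi(x/r),
\]
with the two signs in equal numbers. This problem belongs to $\mathcal P$, and $x^*=-r^2/2$. Let $\tilde x_t$ be the iterates obtained when the term with $\psi$ is dropped. By \eqref{tele}, $|x_t-\tilde x_t|\le r^2/2\le r$. Applying \eqref{adjoint} with that term included in $g_t$ gives
\begin{equation}\label{bump}
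\err\ge\E\hat x-x^*\ge r^2\Big(\frac12-\sum_ta_t|p_{t+1}|\,\P(|\tilde x_t|\le5r)\Big).
\end{equation}
We show that the sum is at most $1/4$. Cycles outside $\mathcal K$ contribute at most $1/8$.

Let $A\ge64W$ be an integer and let $m_0=A^2$. For $k\in\mathcal K$ put $l_k=\lfloor\min\{m/A,A/\alpha_k\}\rfloor\ge A$. Call $t\in I_k$ \emph{interior} if $t-l_k$ and $t+l_k-1$ lie in $I_k$. Each cycle has at most $2m/A$ other times. By \eqref{mass} and \eqref{osc}, these contribute at most $2W/A+\eta_0\le1/16$ in total.

For interior $t$, pair the times $t-j$ and $t+j-1$ for $1\le j\le l_k$. Let $Z$ count the pairs that carry opposite signs. When the pairs are revealed in turn, each does so with conditional probability at least $1/4$, because $2l_k\le m/4$. Comparison with a binomial variable gives $\E(1+Z)^{-1/2}\le2/\sqrt{l_k}$. Now condition on everything except the order within the pairs. Then $\tilde x_t$ is a constant plus a combination of $Z$ independent uniform signs, with coefficients at least $y=\alpha_ke^{-4A}$. By the Littlewood--Offord inequality of Erd\H os \cite{Erd}, such a sum lies in a given open interval of length $2y$ with probability at most $2^{-Z}\binom Z{\lfloor Z/2\rfloor}\le(1+Z)^{-1/2}$. Since $\alpha_k^2l_k\ge\bar\gamma\gamma_*/(2Am)$, we obtain
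\[
\P(|\tilde x_t|\le5r)\le\frac{C_1(1+r/y)}{\sqrt{l_k}}\le C_1\big(A^{-1/2}+\delta e^{4A}\sqrt{2A}\big)
\]
with an absolute constant $C_1$. Choose $A$ large and then $\delta$ small, so that this is at most $1/(16W)$. By \eqref{mass}, the interior times then contribute at most $1/16$. Now \eqref{bump} gives $\err\ge r^2/4$.

\smallskip
$(iii)$ Take $m/2$ components of each of the types $(h,g)=(1,\frac12)$ and $(2,-\frac12)$. First consider a single cycle with stepsize $\alpha$, started at $0$. Let $\mu=1-\frac32\alpha$ and $\beta=\alpha/(2\mu)$. The iteration reads
\[
1-x_i=\mu(1+\beta\chi_i)(1-x_{i-1})+1-\mu,
\]
where $\chi_1,\dots,\chi_m$ are balanced signs in random order. With $\phi_j=\E\prod_{i\le j}(1+\beta\chi_i)$, exchangeability gives
\begin{equation}\label{mean}
\E x_i=\mu^i(1-\phi_i)+(1-\mu)\sum_{j=0}^{i-1}\mu^j(1-\phi_j).
\end{equation}
The $\phi_j$ are elementary symmetric means of positive numbers, so Newton's inequalities give $\phi_{j-1}\phi_{j+1}\le\phi_j^2$. As $\phi_0=\phi_1=1$, the sequence is nonincreasing. Expanding $\E\big[(\sum_{i\le m}\chi_i)\prod_{i\le j}(1+\beta\chi_i)\big]=0$ gives
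\[
(m-j)(\phi_j-\phi_{j+1})+j(\phi_{j-1}-\phi_j)=j\beta^2\phi_{j-1},\qquad1\le j<m .
\]
Thus $\phi_{j+1}\le(1-j\beta^2/m)\phi_{j-1}$, and $\phi_l\le\exp(-\beta^2\lfloor l^2/4\rfloor/m)$. Take $l=\min\{m/2,\lfloor1/\alpha\rfloor\}\ge2$. By \eqref{mean}, $\E x_i\ge0$ for all $i$, and
\[
\E x_i\ge\mu^l(1-\phi_l)\gtrsim\min\{m\alpha,1\}^2/m\qquad\text{for }i\ge m/2 .
\]

Return to the full run. The iteration is affine, the cycles are independent, and $\Pi(h)\ge\Pi^{(2)}$. The contributions of the cycles to the mean are therefore nonnegative and add up. With $I_k'$ the second half of $I_k$, this gives
\[
\err\ge\E\hat x\gtrsim\frac1m\sum_k\min\{\gamma_k,1\}^2\,\omega_k,\qquad\omega_k:=p_{(k+1)m}+\sum_{t\in I_k'}w_t .
\]
On the other hand, \eqref{adjoint} and \eqref{tele} give
\[
\min\{\gamma_k,1\}\,\omega_k\ge\sum_{t\in I_k'}a_tp_{t+1}\ge\tfrac12\gamma_k\av p-\gamma_k\osc_k(p).
\]
By \eqref{heavy} and \eqref{osc}, the right-hand sides sum over $\mathcal K$ to at least $1/8-\eta_0\ge1/16$. Hence $\err\gtrsim\bar\gamma/m$.
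\end{proof}

\end{document}
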